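\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\GAM}{\operatorname{GAM}}

\title{A martingale proof of the three-phase theorem\\ for the generalized attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized attachment model, each new member either founds a group or joins an existing one, chosen with probability proportional to a group-dependent function of its size. Collevecchio, Cotar and LiCalzi proved that the number of groups that become infinite is zero or one, unless all groups become infinite. We give a one-page proof in discrete time. It uses two explicit martingales, each involving only two groups, and needs no embedding, no coupling and no bound on the probability of founding a group.

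As complements, we give a short proof of their criterion for a dominant group, and we prove a zero--one law when the parameters are deterministic.
\end{abstract}

\section{Introduction}

\subsection{Setting and motivation}

Consider a population that is divided into groups and gains one member at each step. The newcomer may found a group. Otherwise it joins an existing group, and group $j$ attracts it with weight $f_j(a)$ when that group has $a$ members. The question is which groups grow forever. The main result of Collevecchio, Cotar and LiCalzi \cite[Theorem 1.5]{CCL} says that, however irregular the functions $f_j$ are, the answer is none of them, exactly one, or all of them.

The standard approach to such statements goes back to Athreya and Karlin \cite{AK} and to Rubin \cite[Appendix]{Davis}. One builds a continuous-time process from exponential clocks, checks that its jump chain is the given model, and compares explosion times. In \cite{CCL} the clocks carry Bernoulli marks and generate a nested sequence of random subsets of the line. The theorem is deduced from the accumulation points of their union, and the construction is then modified to allow a varying probability of founding a group.

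Here we work directly with the transition probabilities. For two given groups, the rest of the population affects these probabilities only through a common factor. Hence a function of the two sizes that is harmonic for the two-colour urn is also a martingale in the full model. Two such functions suffice. The first is a difference of sums of reciprocal weights. The second is a bounded complex product with a parameter $t$, and letting $t\to\infty$ shows that two strongly reinforced groups cannot both be infinite.

\subsection{The main model}

Fix functions $f_j\colon\N\to(0,\infty)$, $j\ge1$, where $\N=\{1,2,\dots\}$. Groups are numbered in order of creation. Let $L_n$ be the number of groups at time $n$ and $A_j(n)$ the size of group $j$, with $L_1=A_1(1)=1$. The process is adapted to a filtration $(\F_n)$, and $s_n\in[0,1]$ is $\F_n$-measurable. Given $\F_n$, member $n+1$ founds a group of size one with probability $s_n$, and joins group $j\le L_n$ with probability
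\begin{equation}\label{rule}
\rho_n f_j(A_j(n)),\qquad\text{where}\quad
\rho_n=\frac{1-s_n}{\sum_{l\le L_n}f_l(A_l(n))}.
\end{equation}
Following \cite{CCL}, we call this process $\GAM(\{f_j\},\{s_n\})$, or $\GAM(f,\{s_n\})$ if every $f_j$ equals $f$. Group $j$ is \emph{created} if $j\le L_n$ for some $n$, and \emph{infinite} if $A_j(n)\to\infty$.

We now indicate where the ingredients come from. For a two-colour urn, the additive martingale of Lemma \ref{additive} is classical. It appears in Tarr\`es \cite[Lemma 1.1]{Tarres}, together with a product martingale that has a real parameter. That survey notes that variance estimates can be used to show that only one colour is drawn infinitely often under strong reinforcement, and then proves this by Rubin's construction. Rubin's argument is also the one used in recent work on random feedback functions \cite{IyerLead}. In Lemma \ref{product} we take instead an imaginary parameter and products over tails. In Rubin's picture, the result is the characteristic function of the difference of two remaining lifetimes, which is how one can guess it. We have not found this use of it in the literature.

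For a common reinforcement function, a dominant group was obtained for superlinear powers in \cite{CHJ,OS}. More general criteria for trees were given by Iyer and Lodewijks \cite{IL} and by Lodewijks \cite{Lod}, using branching processes. Section \ref{sec:dominant} is a discrete-time relative of their first-moment arguments and of the catching-up argument in \cite{IyerHubs}.

\subsection{Results}

The main theorem is \cite[Theorem 1.5]{CCL}, without its hypothesis $s_n\le p<1$.

\begin{theorem}\label{main}
In any $\GAM(\{f_j\},\{s_n\})$, the following hold almost surely.
\begin{enumerate}
\item[(i)] If $\sum_r1/f_j(r)<\infty$ for some created group $j$, then at most one group is infinite.
\item[(ii)] If $\sum_r1/f_j(r)=\infty$ for every created group $j$, then either all created groups are infinite or all are finite.
\end{enumerate}
\end{theorem}

\begin{remark}
The $s_n$ may be random and may depend on the history. The case of random functions $f_j$ drawn in advance, also allowed in \cite{CCL}, follows by conditioning on them.
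\end{remark}

The remaining statements are complements, and the proof of Theorem \ref{main} does not use them. The first is \cite[Theorem 1.1(i)]{CCL}. Our $\lambda_k$ is $\theta_k/(1-p)$ in the notation of that paper.

\begin{theorem}\label{dominant}
Consider a $\GAM(f,\{s_n\})$ with $s_n\le p<1$ and $\sum_r1/f(r)<\infty$. For $k\ge0$ set
\[
\lambda_k=\Bigl(2\sum_{r>k}f(r)^{-2}\Bigr)^{-1/2},\qquad
q_k=\prod_{r=1}^k\Bigl(1+\frac{\lambda_k}{f(r)}\Bigr)^{-1}.
\]
If $\sum_kq_k<\infty$, then almost surely exactly one group is infinite.
\end{theorem}

The alternative in Theorem \ref{main}(ii) is a statement about sample paths, and this is also what the argument in \cite{CCL} addresses. The wording there could also suggest that one of the two outcomes has probability one. This stronger statement is true for deterministic parameters.

\begin{proposition}\label{zeroone}
Let the $f_j$ and $s_n$ be deterministic, with $s_n\le p<1$, and suppose that the hypothesis of Theorem \ref{main}(ii) holds almost surely. Then the probability that all groups are finite is $0$ or $1$.
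\end{proposition}

\begin{remark}
Section \ref{sec:example} adapts an example of Galganov and Ilienko \cite{GI} to give an $f$ with $\sum_r1/f(r)=\infty$ for which all groups are a.s.\ finite when $s_n\equiv1/2$. This has two consequences. First, Proposition \ref{zeroone} fails for random $s_n$: let one initial coin toss decide between $s_n\equiv0$ and $s_n\equiv1/2$. Second, the ``if'' direction of the separate statement \cite[Theorem 1.1(ii)]{CCL}, that divergence of $\sum_r1/f(r)$ makes every group infinite, is false without further assumptions on $f$.
\end{remark}

Section \ref{sec:main} contains the whole proof of Theorem \ref{main}. Theorem \ref{dominant} is proved in Section \ref{sec:dominant}. Section \ref{sec:zeroone}, the only place where clocks appear, contains the proof of Proposition \ref{zeroone} and the example.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Set $S_j(a)=\sum_{1\le r<a}1/f_j(r)$ for $a\in\N\cup\{\infty\}$. Fix $j\ne k$ and $m$, and condition on the event that groups $j$ and $k$ exist at time $m$. This event is in $\F_m$, and countably many such events cover all pairs of created groups.

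For $m\le n\le\infty$ write $X_n=A_j(n)$ and $Y_n=A_k(n)$, where $n=\infty$ denotes the limit. By \eqref{rule}, for any $u\colon\N^2\to\mathbb C$,
\[
\E\bigl[u(X_{n+1},Y_{n+1})-u(X_n,Y_n)\mid\F_n\bigr]=\rho_n\,\Delta u(X_n,Y_n),
\]
where
\[
\Delta u(a,b)=f_j(a)\bigl[u(a+1,b)-u(a,b)\bigr]+f_k(b)\bigl[u(a,b+1)-u(a,b)\bigr].
\]
So $u(X_n,Y_n)$, $n\ge m$, is a martingale whenever $\Delta u=0$. It is integrable because $X_n,Y_n\le n$.

\begin{lemma}\label{additive}
Almost surely, $S_k(Y_\infty)<\infty$ implies $S_j(X_\infty)<\infty$.
\end{lemma}

\begin{proof}
The function $u(a,b)=S_j(a)-S_k(b)$ satisfies $\Delta u=1-1=0$. For an integer $K\ge S_k(m)$, stop the martingale at
\[
T_K=\inf\{n\ge m: S_k(Y_n+1)>K\}.
\]
The stopped martingale is at least $-K$, so it converges a.s. Hence $S_j(X_n)\le u(X_n,Y_n)+K$ stays bounded a.s.\ on $\{T_K=\infty\}$. If $S_k(Y_\infty)<\infty$, then $\sup_nS_k(Y_n+1)<\infty$, so $T_K=\infty$ for some $K$.
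\end{proof}

\begin{lemma}\label{product}
If $S_j(\infty)$ and $S_k(\infty)$ are finite, then $\P(X_\infty=Y_\infty=\infty)=0$.
\end{lemma}

\begin{proof}
For $t>0$ and $a,b\in\N\cup\{\infty\}$, define
\[
u_t(a,b)=\prod_{r\ge a}\Bigl(1+\frac{\mathrm it}{f_j(r)}\Bigr)^{-1}\ \prod_{r\ge b}\Bigl(1-\frac{\mathrm it}{f_k(r)}\Bigr)^{-1},
\]
where $\mathrm i^2=-1$ and empty products equal $1$. The products converge absolutely, so $u_t$ is continuous on $(\N\cup\{\infty\})^2$. Each factor has modulus at most $1$. Raising $a$ or $b$ by one removes one factor, so $\Delta u_t=\mathrm it\,u_t-\mathrm it\,u_t=0$. Thus $u_t(X_n,Y_n)$ is a bounded martingale, and
\begin{equation}\label{identity}
\E\,u_t(X_\infty,Y_\infty)=\E\,u_t(X_m,Y_m).
\end{equation}
Now let $t\to\infty$. We have $u_t(\infty,\infty)=1$. At every other point $u_t(a,b)\to0$, since there is at least one factor and each factor tends to $0$. By dominated convergence, the left side of \eqref{identity} tends to $\P(X_\infty=Y_\infty=\infty)$ and the right side tends to $0$.
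\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{additive}, almost surely the numbers $S_j(A_j(\infty))$, with $j$ created, are all finite or all infinite.

In case (i), one of them is finite, so all are. Every infinite group $j$ therefore has $S_j(\infty)<\infty$, and by Lemma \ref{product} there cannot be two such groups.

In case (ii), $S_j(A_j(\infty))$ is infinite exactly when group $j$ is infinite. So the created groups are all finite or all infinite.
\end{proof}

\section{Proof of Theorem \ref{dominant}}\label{sec:dominant}

We show that only finitely many groups are ever among the largest. Let $a_j(n)=A_j(n)-1$ and $M_n=\max_{j\le L_n}a_j(n)$. Let $\sigma_j$ be the creation time of group $j$ and, when it is finite, let $\kappa_j=M_{\sigma_j}$. Write
\[
P_\lambda(a)=\prod_{r=1}^a\Bigl(1+\frac{\lambda}{f(r)}\Bigr),
\qquad\text{so that}\quad q_k=1/P_{\lambda_k}(k).
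\]
The sequence $\lambda_k$ increases to infinity, and $q_k$ decreases from $q_0=1$.

\begin{lemma}\label{catch}
Let $\tau\ge\sigma_j$ be a stopping time. On $\{\sigma_j<\infty,\ \kappa_j=k\}$, with $\lambda=\lambda_k$,
\[
\E\Bigl[\frac{P_\lambda(a_j(\tau))}{P_\lambda(M_\tau)}\one_{\{\tau<\infty\}}\Bigm|\F_{\sigma_j}\Bigr]\le2q_k.
\]
\end{lemma}

\begin{proof}
For $n\ge\sigma_j$ let
\[
H_n=P_\lambda(a_j(n))\prod_{k<r\le M_n}\Bigl(1-\frac\lambda{f(r)}\Bigr).
\]
This is positive because $\sum_{r>k}\lambda^2/f(r)^2=1/2$, and $H_{\sigma_j}=1$. Let $I$ indicate that member $n+1$ joins group $j$, and let $J$ indicate that $M_{n+1}>M_n$. Since $(1+x)(1-y)\le1+x-y$ for $x,y\ge0$,
\[
\frac{H_{n+1}}{H_n}\le1+\frac{\lambda I}{f(a_j(n)+1)}-\frac{\lambda J}{f(M_n+1)}.
\]
By \eqref{rule}, the two fractions on the right have conditional means $\lambda\rho_n$ and at least $\lambda\rho_n$, respectively. So $H$ is a supermartingale. Also $\prod_{r>k}(1-\lambda^2/f(r)^2)\ge1/2$, which gives $P_\lambda(a_j(n))/P_\lambda(M_n)\le2q_kH_n$. Optional stopping completes the proof.
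\end{proof}

Whenever a member joins an existing group at time $n$, charge that group the amount $q_{M_n}$. Let $C_j$ be the total charge to group $j$. Define
\[
\varepsilon_k=\sum_{a\ge1}\frac1{P_{\lambda_{a\vee k}}(a)}.
\]
The $a$th term is at most $q_a$ and decreases to $0$ as $k\to\infty$. Hence $\varepsilon_0<\infty$ and $\varepsilon_k\downarrow0$.

\begin{lemma}\label{charge}
On $\{\sigma_j<\infty\}$ we have $\E[C_j\mid\F_{\sigma_j}]\le2\varepsilon_{\kappa_j}q_{\kappa_j}$.
\end{lemma}

\begin{proof}
Let $k=\kappa_j$, and let $\tau$ be the first time at which $a_j$ equals a given $a\ge1$. If $\tau<\infty$, then $M_\tau\ge a\vee k$. Splitting the product that defines $q_{M_\tau}$ at $r=a$, we get
\[
q_{M_\tau}\le\frac1{P_{\lambda_{a\vee k}}(a)}\cdot\frac{P_{\lambda_k}(a)}{P_{\lambda_k}(M_\tau)}.
\]
Apply Lemma \ref{catch} and sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominant}]
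First, $M_n\to\infty$ a.s. Indeed, if $M_n$ stayed bounded, the conditional probability of joining group $1$ would be at least a positive constant times $1/n$. The conditional Borel--Cantelli lemma would then make group $1$ infinite, a contradiction.

Let $c=p/(1-p)$ and choose $K$ with $2c\varepsilon_K\le1/2$. Fix $m$, let $G=\{M_m\ge K\}$, and for $N>m$ put
\[
B_N=\E\Bigl[\one_G\sum_{j:\,m<\sigma_j\le N}q_{\kappa_j}\Bigr]\le N.
\]
At each step, founding a group is at most $c$ times as likely as joining one. Moreover, $\sum_n(q_{M_n}-q_{M_{n+1}})\le1$. Therefore
\[
B_N\le c\,\E\Bigl[\one_G\sum_{n=m}^{N-1}q_{M_n}\one_{\{L_{n+1}=L_n\}}\Bigr]
\le c+c\,\E\Bigl[\one_G\sum_{j:\,\sigma_j\le N}C_j\Bigr].
\]
At most $m$ groups have $\sigma_j\le m$, and on $G$ all later groups have $\kappa_j\ge K$. Lemma \ref{charge} thus gives $B_N\le c+2cm\varepsilon_0+B_N/2$, so $\sup_NB_N<\infty$.

Apply Lemma \ref{catch} to the first time $\tau\ge\sigma_j$ with $a_j(\tau)=M_\tau$. It shows that group $j$ is ever among the largest with conditional probability at most $2q_{\kappa_j}$. As $\sup_NB_N<\infty$, a.s.\ on $G$ this happens for only finitely many $j$. The events $G$ increase to an almost sure event as $m\to\infty$, so the restriction to $G$ can be dropped. Since $M_n\to\infty$, one of these finitely many groups is infinite. By Theorem \ref{main}(i), it is the only infinite group.
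\end{proof}

\section{Proof of Proposition \ref{zeroone}}\label{sec:zeroone}

If $\sum_ns_n<\infty$, then a.s.\ finitely many groups are created, and one of them must be infinite. So assume $\sum_ns_n=\infty$. Then every group is created, and $\sum_r1/f_j(r)=\infty$ for all $j$.

We use Rubin's clocks \cite{Davis}. First sample $L=(L_n)$, whose increments are independent Bernoulli$(s_n)$ variables. This determines the number $d_j$ of members who join existing groups before group $j$ is created, and $d_j\to\infty$ because $s_n\le p$. Independently, take i.i.d.\ mean-one exponentials $W_{j,r}$ and set
\[
N_j(t)=\#\Bigl\{a\ge1:\sum_{r\le a}W_{j,r}/f_j(r)\le t\Bigr\}.
\]
Almost surely, each $N_j$ is finite everywhere and tends to infinity. Define
\begin{equation}\label{birth}
b_1=0,\qquad b_j=\min\Bigl\{t\ge0:\sum_{l<j}N_l(t-b_l)\ge d_j\Bigr\}.
\end{equation}
Clock $j$ is thus started at time $b_j$, as soon as $d_j$ rings have occurred, and the $b_j$ increase to a limit $b_\infty$. By lack of memory, each ring comes from a running clock chosen in proportion to its current weight. So the rings before $b_\infty$ reproduce the successive choices of group in the model. It follows that all groups are finite if and only if $b_\infty<\infty$.

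\begin{lemma}\label{tail}
Changing finitely many of the pairs $(d_j,N_j)$ does not affect whether $\sup_jb_j$ is finite.
\end{lemma}

\begin{proof}
Suppose that $(d_j',N_j')=(d_j,N_j)$ for $j>K\ge1$ and that $\sup_jb_j\le T<\infty$. Choose $v\ge\max_{j\le K}b_j'$ so large that $N_1'(v)\ge\sum_{l\le K}N_l(T)$. We claim that $b_j'\le v+b_j$ for all $j$. This is clear for $j\le K$. For $j>K$, induction gives
\[
\sum_{l<j}N_l'(v+b_j-b_l')\ge N_1'(v)+\sum_{K<l<j}N_l(b_j-b_l)\ge d_j,
\]
and the claim follows from \eqref{birth}. The converse implication holds by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeroone}]
By Lemma \ref{tail} and Kolmogorov's zero--one law, $g(L)=\P(b_\infty<\infty\mid L)$ takes only the values $0$ and $1$. By the same lemma, $g(L)=g(L')$ whenever $L_n=L_n'$ for all large $n$.

We finish with a standard coupling (compare \cite{AP}). Take two possible histories of $L$ up to time $m$. Continue them independently until they meet, and together afterwards. Before they meet, their difference moves as a simple symmetric random walk, jumping at time $n$ with probability $2s_n(1-s_n)$. These probabilities have infinite sum, so the two copies meet a.s. Hence $\E[g(L)\mid L_1,\dots,L_m]$ is constant for each $m$. Letting $m\to\infty$ shows that $g(L)$ is a.s.\ constant.
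\end{proof}

\subsection{An example in which all groups are finite}\label{sec:example}

The idea of placing rare slow steps between long fast stretches is taken from \cite[Theorem 1(iii)]{GI}. Let $s_n\equiv1/2$. For i.i.d.\ mean-one exponentials $W_r,W_r'$, put
\[
\pi_h=\P\Bigl(\sum_{r\le h}W_r'+\sum_{r\ge1}2^{-r}W_r\le2^{-h}\Bigr)>0.
\]
Choose integers $J_1<J_2<\cdots$ with $J_h\pi_h\ge h$. Set $f(r)=1$ if $r=2J_h+1$ for some $h$, and $f(r)=2^r$ otherwise. Then $\sum_r1/f(r)=\infty$.

Exactly $h$ of the first $2J_{h+1}$ values of $f$ equal $1$, so $\P(N_j(2^{-h})\ge2J_{h+1})\ge\pi_h$. The probability that this event fails for all $j\le J_h$ is at most $e^{-h}$. Also $d_j/j\to1$ a.s. By the Borel--Cantelli lemma, a.s.\ for all large $h$ some $j\le J_h$ satisfies $N_j(2^{-h})\ge d_{J_{h+1}}$. Then \eqref{birth} gives $b_{J_{h+1}}\le b_{J_h}+2^{-h}$. Thus $b_\infty<\infty$, and all groups are finite almost surely.

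\end{document}
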